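\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\epsilon}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\calC{\mathcal{C}}

\begin{document}

\title[Generation with prescribed cycle types]{A short elementary proof of random generation with prescribed cycle types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eberhard and Garzoni determined, in terms of fixed points and $2$-cycles, when random elements of two conjugacy classes of $S_n$ are likely to generate $A_n$ or $S_n$. We give a short proof of their theorem. A single estimate for invariant sets covers orbits of every size, an injection takes the place of Poisson approximation, and the classification of finite simple groups is not used.
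\end{abstract}

\maketitle

\section{Introduction}

When do two random permutations with prescribed cycle types generate $A_n$ or $S_n$?

The evident danger is a small orbit, which becomes likely when fixed points and $2$-cycles are plentiful. Eberhard and Garzoni showed that nothing else goes wrong, unless one of the permutations has a very large number of fixed points. Our aim is to give a simpler proof of their result.

\begin{theorem}[{Eberhard--Garzoni \cite[Theorem~1.1]{EG1}}]\label{thm:main}
Let $\pi$ and $\pi'$ be independent uniformly random elements of conjugacy classes $\calC$ and $\calC'$ of $S_n$, with $c_j$ and $c'_j$ cycles of length $j$ respectively. Put
\[
  G=\langle\pi,\pi'\rangle,\qquad a=c_1+c_2^{1/2},\qquad a'=c'_1+{c'_2}^{1/2}.
\]
If $c_1,c'_1=o(n^{2/3})$, then
\begin{enumerate}
\item $\P(G\geq A_n)=1-o(1)$ if and only if $aa'=o(n)$;
\item $\P(G\geq A_n)=\Omega(1)$ if and only if $aa'=O(n)$ and $c_2+c'_2=n-\Omega(n)$.
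\end{enumerate}
Both ``only if'' implications hold with no restriction on $c_1$ and $c'_1$.
\end{theorem}

This extends Dixon's theorem~\cite{dixon} on uniformly random pairs. The only earlier proof we know is the original one, on which the later limit formula of~\cite{EG2} also depends. That proof estimates the expected number of orbits in several regimes, computes all mixed moments of the orbit counts to obtain a Poisson approximation, treats small and large blocks of imprimitivity separately, and uses the classification of finite simple groups to exclude primitive groups.

Each of these steps can be shortened or avoided. We bound the invariant sets of $\pi$ and $\pi'$ together, which gives one estimate valid at every size. We then splice a bounded number of points into a large orbit by an injective operation, so that transitivity needs no higher moments. One count deals with all block sizes. Finally, we show that some nontrivial power of $\pi'\pi$ moves few points, after which the only group theory required is the following bound, whose proof is elementary.

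\begin{theorem}[{Bochert, Babai \cite{babai81}; see \cite[Theorems~5.3A and~5.4A]{DM}}]\label{thm:min-degree}
In a primitive subgroup of $S_n$ not containing $A_n$, every nontrivial element moves $\Omega(n^{1/2})$ points.
\end{theorem}

Apart from this we use only Stirling's formula and Mertens' estimate $\sum_{p\leq x}1/p=\log\log x+\mathrm{const}+o(1)$, where $p$ runs over the primes. We prove all of Theorem~\ref{thm:main}, but not the Poisson law or the exponentially small error terms obtained along the way in~\cite{EG1}.

Several ideas are borrowed. From~\cite{EG1} we keep the overall division into cases, the small orbits used to prove necessity, and the starting points of Lemmas~\ref{lem:w} and~\ref{lem:partitions}. The graph we use is the bipartite configuration model; the role of degrees $1$ and $2$ in the connectivity of the ordinary configuration model is described by Federico and van der Hofstad~\cite{FH}. Our injection is an instance of McKay's switching method~\cite{mckay}, which is applied to connectivity in~\cite{ARY}, for example. Raising a permutation to a power with small support goes back to Dixon~\cite{dixon} and Bovey~\cite{bovey}, and revealing a trajectory step by step is the method of Broder and Shamir~\cite{BS}. Cycles of products of conjugation-invariant permutations are studied, under other hypotheses, in~\cite{BCP,KM}. For uniformly random pairs there are classification-free bounds in~\cite{EV,eberhard}, the first of which also uses Theorem~\ref{thm:min-degree}, but in general they are too weak to survive conditioning on cycle types.

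\subsection{Notation and the model}

The classes depend on $n$, which is always assumed large. We write $x\ll y$ or $y\gg x$ for $x=O(y)$, and $(n)_k=n(n-1)\cdots(n-k+1)$. An event holds \emph{with high probability} if its probability is $1-o(1)$. Permutations act on the right, and $c$ and $c'$ are the total numbers of cycles of $\pi$ and $\pi'$.

Take disjoint $n$-sets $\Omega$ and $\Omega'$, and fix permutations $\alpha$ of $\Omega$ and $\alpha'$ of $\Omega'$ with the two given cycle types. By conjugation invariance we may assume that
\[
  \pi=\alpha,\qquad \pi'=\sigma\alpha'\sigma^{-1},
\]
where $\sigma\colon\Omega\to\Omega'$ is a uniformly random bijection. The $n$ pairs $\{x,x^\sigma\}$ are called \emph{edges}. Let $\Gamma$ be the bipartite multigraph whose $c+c'$ vertices are the cycles of $\alpha$ and $\alpha'$, and in which the edge $\{x,x^\sigma\}$ joins the cycles containing $x$ and $x^\sigma$. Orbits of $G$ of size $k$ correspond to components of $\Gamma$ with $k$ edges.

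A \emph{pattern} is a partial matching between $\Omega$ and $\Omega'$. It \emph{occurs} if $\sigma$ extends it, so a pattern with $k$ edges occurs with probability $1/(n)_k$.

\subsection{Organization of the paper}

Section~\ref{sec:necessity} proves the ``only if'' implications by finding small orbits. Section~\ref{sec:intransitive} proves the ``if'' implications with transitivity in place of $G\geq A_n$. Section~\ref{sec:transitive} shows that the probabilities of these two events differ by $o(1)$.

\section{Necessity of the conditions}\label{sec:necessity}

In this section nothing is assumed about $c_1$ and $c'_1$. Every case follows from one standard second moment inequality.

\begin{lemma}\label{lem:second-moment}
Consider a nonempty finite indexed family of patterns, each with at most $n^{1/3}$ edges. Let $X$ be the number of members that occur. Let $\Delta$ be the expected number of ordered pairs of occurring members, possibly equal, that share an edge. Then
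\[
  \P(X>0)\geq\left(1+o(1)+\Delta/(\E X)^2\right)^{-1}.
\]
\end{lemma}

\begin{proof}
Two patterns with $k$ and $l$ edges and no common edge occur together with probability at most $1/(n)_{k+l}=(1+o(1))/((n)_k(n)_l)$. So $\E(X^2)\leq(1+o(1))(\E X)^2+\Delta$. Now use the Cauchy--Schwarz inequality $\P(X>0)\geq(\E X)^2/\E(X^2)$.
\end{proof}

Fix $L$, and let $N$ be the number of components of $\Gamma$ with at most $L$ edges. Whether an occurring pattern forms a component depends only on the pattern, and distinct components share no edge. Thus the lemma applies with $\Delta=\E N$, giving
\begin{equation}\label{eq:small-orbit}
  \P(G\text{ is intransitive})\geq\left(1+o(1)+1/\E N\right)^{-1}.
\end{equation}
If a condition in Theorem~\ref{thm:main} fails, then along a subsequence we are in one of the following cases.

\subsection{The case \texorpdfstring{$aa'/n=\Omega(1)$ or $aa'/n\to\infty$}{of large aa'/n}}

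Take $L=2$, so that
\[
  \E N=\frac{c_1c'_1}{n}+\binom n2^{-1}\left(\binom{c_1}2c'_2+c_2\binom{c'_1}2+c_2c'_2\right).
\]
Put $\lambda=aa'/n$. One of the four terms in the expansion of $aa'$ is at least $\lambda n/4$. If it is $c_1{c'_2}^{1/2}$, then $c_1\gg n^{1/2}$ and so $\binom{c_1}2\gg c_1^2$; the other mixed term is similar. In all four cases $\E N\gg\min(\lambda,\lambda^2)$. By~\eqref{eq:small-orbit}, the probability that $G$ is intransitive is $\Omega(1)$, and it tends to $1$ if $\lambda\to\infty$.

\subsection{The case \texorpdfstring{$c_2+c'_2=n-o(n)$}{c2 + c2' = n - o(n)}}

Here $c_2,c'_2\sim n/2$. Choose an ordered list of $k$ distinct $2$-cycles $(x_i\,y_i)$ of $\alpha$, each with an ordering of its two points, and a similar list $(x'_i\,y'_i)$ for $\alpha'$. The edges $\{y_i,x'_i\}$ and $\{y'_i,x_{i+1}\}$, with indices modulo $k$, form a component if they occur. Each such pattern arises $2k$ times, once for each choice of $x_1$. For fixed $k$, the expected number of these components is therefore
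\[
  \frac{4^k(c_2)_k(c'_2)_k}{2k\,(n)_{2k}}\longrightarrow\frac1{2k}.
\]
Hence $\liminf\E N\geq\sum_{k\leq L/2}1/(2k)$. As $L$ is arbitrary, \eqref{eq:small-orbit} shows that $G$ is intransitive with high probability. This proves both ``only if'' implications.

\section{Intransitive subgroups}\label{sec:intransitive}

For the rest of the paper we assume
\begin{equation}\label{eq:hyp}
  c_1,c'_1=o(n^{2/3}),\qquad aa'=O(n),\qquad c_2+c'_2=n-\Omega(n),
\end{equation}
and implied constants may depend on those in~\eqref{eq:hyp}. This covers both parts of Theorem~\ref{thm:main}, because $aa'=o(n)$ forces $\min(c_2,c'_2)=o(n)$. Since $c\leq c_1+c_2+(n-2c_2)/3$, and likewise for $c'$, there is a constant $\delta>0$ such that
\begin{equation}\label{eq:delta}
  c+c'\leq(1-\delta)n.
\end{equation}

\subsection{Bounding the number of invariant sets}

Let $f_k$ be the number of $\alpha$-invariant subsets of $\Omega$ of size \emph{at most} $k$, define $f'_k$ in the same way for $\alpha'$, and put
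\[
  w_k=f_kf'_k\Big/\binom nk.
\]
A set $A$ is $G$-invariant precisely when $A$ is $\alpha$-invariant and $A^\sigma$ is $\alpha'$-invariant. So $G$ has an invariant $k$-set with probability at most $w_k$.

We bound $f_k$ by a generating function, as in~\cite[Lemmas~3.1 and~3.4]{EG1}. The saving comes from prescribing only the product of the two points of evaluation.

\begin{lemma}\label{lem:w}
Uniformly for $1\leq k\leq n/2$ we have $w_k\ll e^{-\delta k/3}$. If $aa'=o(n)$, then also $w_k=o(1)$ for each fixed $k\geq1$.
\end{lemma}

\begin{proof}
Invariant sets are unions of cycles, so for $0<x\leq1$ we have $f_kx^k\leq\Phi(x)$, where $\Phi(x)=\prod_j(1+x^j)^{c_j}$. In this range
\[
  \Phi(x)\leq e^{c_1x}(1+x^2)^c\qquad\text{and}\qquad\Phi(x)\leq e^{c_1x+c_2x^2+nx^3}.
\]
The same holds for the corresponding function $\Phi'$ of $\alpha'$.

By symmetry suppose $c_1\geq c'_1$. Put $t=(k/(n-k))^{1/2}\leq1$ and $\eps=\delta/4$. We claim that there are $x,x'\in(0,1]$ with
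\[
  xx'=t^2,\qquad\Phi(x)\Phi'(x')\ll e^{2\eps k}(1+t^2)^{c+c'}.
\]
If $c_1t\leq\eps k$, take $x=x'=t$. Otherwise take $x=\eps k/c_1<t$, so that $\Phi(x)\leq e^{\eps k}(1+t^2)^c$. Then $x'=t^2/x\leq2c_1/(\eps n)=o(1)$, and by~\eqref{eq:hyp}
\[
  \log\Phi'(x')\ll\frac{c_1c'_1}n+\frac{c_1^2c'_2}{n^2}+\frac{c_1^3}{n^2}\ll1.
\]
This proves the claim. Stirling's formula gives
\[
  t^{-2k}(1+t^2)^n=\frac{n^n}{k^k(n-k)^{n-k}}\ll k^{1/2}\binom nk.
\]
Since $(1+t^2)^{-1}=1-k/n$, the claim and~\eqref{eq:delta} now yield
\[
  w_k\ll k^{1/2}e^{2\eps k}(1-k/n)^{\delta n}\leq k^{1/2}e^{-\delta k/2}\ll e^{-\delta k/3}.
\]

For the second statement take $1/x=a+n^{1/3}$ and $1/x'=a'+n^{1/3}$. Then $\Phi(x),\Phi'(x')\leq e^3$, so $w_k\ll_k(nxx')^{-k}$. This is $o(1)$, since $aa'=o(n)$ and $a,a'=o(n^{2/3})$.
\end{proof}

\subsection{A switching argument}

By~\eqref{eq:delta}, a component containing almost all the edges of $\Gamma$ has many more edges than it needs to stay connected. We use the spare ones to attach the rest of the graph.

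\begin{lemma}\label{lem:switch}
For each fixed $k\geq1$,
\[
  \P(G\text{ has an orbit of size }n-k)\ll_k w_k\,\P(G\text{ is transitive}).
\]
\end{lemma}

\begin{proof}
Fix an ordering of $\Omega$, an $\alpha$-invariant $k$-set $A$, and an $\alpha'$-invariant $k$-set $A'$. Let $S$ be the set of those $\sigma$ for which $A^\sigma=A'$ and $\Omega\setminus A$ is an orbit. Let $T$ be the set of those $\sigma$ for which $G$ is transitive.

For each $\sigma\in S$ choose a spanning tree of the component corresponding to $\Omega\setminus A$. By~\eqref{eq:delta}, at least $\delta n-k$ edges of this component lie outside the tree. Choose $k$ of them, and let $Y$ be the set of their points in $\Omega$. Let $\tau$ be the involution that exchanges the $i$th element of $A$ with the $i$th element of $Y$ for each $i$. Replacing $\sigma$ by $\tau\sigma$ leaves the tree intact, and joins every cycle in $A$ or $A'$ to a vertex of the tree. Hence $\tau\sigma\in T$.

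The map $(\sigma,Y)\mapsto\tau\sigma$ is injective: $Y$ is the preimage of $A'$ under $\tau\sigma$, and $Y$ determines $\tau$. Each $\sigma$ allows $\gg_k\binom nk$ choices of $Y$, so $|S|\ll_k|T|/\binom nk$. Now sum over the at most $f_kf'_k$ pairs $(A,A')$.
\end{proof}

\begin{theorem}\label{thm:transitive}
The probability that $G$ is transitive is $\Omega(1)$. If $aa'=o(n)$, it is $1-o(1)$.
\end{theorem}

\begin{proof}
If $aa'=o(n)$, then $\sum_{1\leq k\leq n/2}w_k=o(1)$ by Lemma~\ref{lem:w} and dominated convergence, which gives the second statement.

In general, Lemma~\ref{lem:w} gives a constant $L\geq1$ with $\sum_{L<k\leq n/2}w_k\leq1/2$. Taking complements, we see that with probability at least $1/2$ no $G$-invariant set has size strictly between $L$ and $n-L$. In that event some orbit has size at least $n-L$, for otherwise all orbits would have size at most $L$, and some union of them would have size in $(L,2L]$. So by Lemma~\ref{lem:switch},
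\[
  \frac12\leq\sum_{k=0}^L\P(G\text{ has an orbit of size }n-k)\ll\P(G\text{ is transitive}).\qedhere
\]
\end{proof}

\section{Transitive subgroups}\label{sec:transitive}

It remains to show, still assuming~\eqref{eq:hyp}, that $G$ is unlikely to be a transitive group other than $A_n$ or $S_n$.

\subsection{Imprimitive subgroups}

Let $n=km$ with $k,m\geq2$. By a \emph{$k$-partition} we mean an unordered partition into $k$ cells of size $m$. The next lemma refines the bound $k^c$ of~\cite[Lemma~4.3]{EG1}, by noting that the permutation induced on the cells must have many cycles.

\begin{lemma}\label{lem:partitions}
At most $4^kk^{(1-1/m)c}$ of the $k$-partitions of $\Omega$ are preserved by $\alpha$.
\end{lemma}

\begin{proof}
Each of the $k!$ numberings of the cells of such a partition gives a map $\chi\colon\Omega\to\{1,\dots,k\}$ and a permutation $\tau\in S_k$ with $\chi(x^\alpha)=\chi(x)^\tau$. Given $\tau$, there are at most $k^c$ possible maps, since one value on each cycle of $\alpha$ determines $\chi$.

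Each cycle of $\alpha$ is mapped onto a cycle of $\tau$. At most $m$ have the same image, because they all meet a common cell. So the number $z(\tau)$ of cycles of $\tau$ is at least $c/m$, and the number of possible $\tau$ is at most
\[
  k^{-c/m}\sum_{\tau\in S_k}k^{z(\tau)}=k^{-c/m}\,k(k+1)\cdots(2k-1)\leq k^{-c/m}\,4^k\,k!.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:imprimitive}
The probability that $G$ is transitive and imprimitive is $o(1)$.
\end{theorem}

\begin{proof}
Using $n!\geq(n/e)^n$, $m!\leq em(m/e)^m$ and $k!\leq k^k$, we find that the total number of $k$-partitions is
\[
  \frac{n!}{m!^k\,k!}\geq\frac{k^{(1-1/m)n}}{(em)^k}.
\]
The image under $\sigma$ of a given $k$-partition is uniformly distributed. By Lemma~\ref{lem:partitions}, applied to $\alpha$ and $\alpha'$, and by~\eqref{eq:delta}, the probability that $G$ preserves a $k$-partition is therefore at most
\[
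  (16em)^k\,k^{-(1-1/m)\delta n}\leq\left(16em\,k^{-\delta m/2}\right)^k.
\]
Put $q=k^m\geq km=n$. The last bracket is at most $16e\,q^{-\delta/2}\log_2q$, which is $o(1)$ uniformly in $k$. Hence the sum over $k\geq2$ is $o(1)$.
\end{proof}

\subsection{Primitive subgroups}\label{subsec:primitive}

We look for a prime that divides the length of a short cycle of $\pi'\pi$ but of no long one. It is convenient to follow these cycles on $\Omega\cup\Omega'$.

Let $\rho$ act as $\alpha$ on $\Omega$ and as $\alpha'$ on $\Omega'$, and let $\iota$ exchange the two points of every edge. A \emph{face} is a cycle of $\iota\rho$. Faces alternate between $\Omega$ and $\Omega'$, and the \emph{length} of a face $F$ is $|F|/2$. Since $(\iota\rho)^2$ acts on $\Omega$ as $\sigma\alpha'\sigma^{-1}\alpha=\pi'\pi$, the lengths of the faces are the cycle lengths of $\pi'\pi$.

The edges of $F$ are the pairs $\{h,h^\iota\}$ with $h\in F$. Note that $F^\iota=F^{\rho^{-1}}$. The \emph{boundary} of $F$ is
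\[
  \partial F=F^\iota\setminus F,
\]
so distinct faces have disjoint boundaries. A face $F$ of length $m$ is \emph{simple} if $F\cap F^\iota=\emptyset$, \emph{short} if $m\leq n^{0.3}$, and \emph{wide} if $|\partial F|\geq m/\log^2n$.

\begin{lemma}\label{lem:closing}
Condition on the occurrence of a pattern with at most $n/10$ edges, possibly none, and let $m\leq n/5$. A given point $h$ not covered by the pattern lies in the boundary of a face of length $m$ with probability at most $2/n$. In particular, the expected number of uncovered points in such boundaries is at most $4$.
\end{lemma}

\begin{proof}
Put $h_0=h^\rho$ and $h_{i+1}=h_i^{\iota\rho}$. Reveal in turn the edges containing $h_0,\dots,h_{2m-2}$, which determines $h_{2m-1}$. Suppose $h\in\partial F$ for a face $F$ of length $m$. Then $h^\iota\in F$, and its successor in $F$ is $h_0$, so $F=\{h_0,\dots,h_{2m-1}\}$ and $h^\iota=h_{2m-1}$. As $h\notin F$, the edge $\{h,h^\iota\}$ has not been revealed. But at most $n/2$ edges are known at this stage. Given these, if $h$ is still unmatched then its partner is uniform among at least $n/2$ points, and so equals $h_{2m-1}$ with probability at most $2/n$.
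\end{proof}

A face with small boundary is nearly an invariant set, so Lemma~\ref{lem:w} rules it out.

\begin{lemma}\label{lem:wide}
With high probability, every face with length in $[n^{0.1},n/2]$ is wide.
\end{lemma}

\begin{proof}
Since $\partial F=\{h\notin F:h^\rho\in F\}$, a face $F$ is a union of whole cycles of $\rho$ and of $|\partial F|$ intervals in cycles of $\rho$. There are at most $2n^2$ intervals, counting the empty one. So at most $f_mf'_m(2n^2)^{m/\log^2n}$ sets can be a face of length $m$ that is not wide. Each is a face with probability at most $1/\binom nm$, because $\sigma$ must map $F\cap\Omega$ onto $F^{\rho^{-1}}\cap\Omega'$. By Lemma~\ref{lem:w}, the total probability is at most
\[
  \sum_{n^{0.1}\leq m\leq n/2}w_m\,e^{O(m/\log n)}=o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:short}
Uniformly for $\ell\leq n^{0.3}$, the expected number of simple faces of length $\ell$ is $(1+o(1))/\ell$. Moreover, for fixed $0.1\leq u<v\leq0.2$, with high probability some short simple face has length divisible by a prime in $(n^u,n^v]$.
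\end{lemma}

\begin{proof}
Read from one of its $\ell$ points in $\Omega$, a simple face is a sequence $h_0,\dots,h_{2\ell-1}$, alternating between $\Omega$ and $\Omega'$, for which the $4\ell$ points $h_i$ and $h_i^{\rho^{-1}}$ are distinct. Such a sequence is a simple face exactly when the $2\ell$ edges $\{h_i,h_{i+1}^{\rho^{-1}}\}$ occur, with indices modulo $2\ell$. In choosing $h_i$ we need only avoid the fixed points of $\rho$ and the points $h_j,h_j^{\rho^{\pm1}}$ with $j<i$. This leaves at most $n$ choices, and at least $n-c_1-c'_1-3\ell=n(1-o(1/\ell))$. So there are $(1+o(1))n^{2\ell}$ sequences, each occurring with probability $(1+o(1))n^{-2\ell}$. The first statement follows.

Let $X$ count the simple faces of length $jp$, where $p\in(n^u,n^v]$ is prime and $j\leq n^{0.1}$. These products are distinct and at most $n^{0.3}$, so Mertens' estimate gives
\[
  \E X\sim\sum_p\frac1p\sum_j\frac1j\longrightarrow\infty.
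\]
By Lemma~\ref{lem:second-moment} it suffices to show that $\Delta\ll\E X$.

Condition on the occurrence of a given short simple face $F$, of length $\ell$. Its edges cover the $4\ell$ points of $F\cup F^\iota$. Consider a short simple face $F'$ that is at least as long as $F$ and shares an edge with it. If all points of $F'$ are covered, then $F'=F$ or $F'=F^\iota$, since distinct faces are disjoint. Otherwise $F'$ contains an uncovered point $g$ whose successor $g^{\iota\rho}$ is covered. Then $h=g^\iota$ is an uncovered point of $\partial F'$ with $h^\rho$ covered. There are at most $4\ell$ possibilities for $h$, and at most $n^{0.3}$ for the length of $F'$. By Lemma~\ref{lem:closing}, the expected number of faces $F'$ is at most
\[
  2+4\ell\cdot n^{0.3}\cdot2/n\leq3.
\]
Allowing for both orders of a pair of faces, we get $\Delta\leq6\,\E X$.
\end{proof}

\begin{theorem}\label{thm:power}
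With high probability, some nontrivial power of $\pi'\pi$ moves at most $n^{0.45}$ points.
\end{theorem}

\begin{proof}
We first show that each of the following holds with high probability.
\begin{enumerate}
\item[(a)] The wide faces of length at most $n^{0.4}$ have total length at most $n^{0.45}$.
\item[(b)] No prime $p>n^{0.1}$ divides both the length of a short simple face and that of a wide face with length in $(n^{0.4},n/5]$.
\item[(c)] Some prime $p>n^{0.1}$ divides the length of a short simple face, but not that of any face longer than $n/5$.
\end{enumerate}

By Lemma~\ref{lem:closing}, the total length in (a) has expectation at most $4n^{0.4}\log^2n$, so (a) follows from Markov's inequality.

For (b), condition on the occurrence of a given short simple face. It covers at most $4n^{0.3}$ points, so a wide face of length $m\in(n^{0.4},n/5]$ has at least $m/(2\log^2n)$ uncovered boundary points. By Lemma~\ref{lem:closing}, the expected number of wide faces of length $m$ is at most $8m^{-1}\log^2n$. The length of the given face has at most two prime factors $p>n^{0.1}$, and summing over their multiples $m$ gives $O(n^{-0.1}\log^3n)$. The expected number of short simple faces is $O(\log n)$ by Lemma~\ref{lem:short}, so (b) fails with probability $O(n^{-0.1}\log^4n)$.

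For (c), note that at most four faces are longer than $n/5$, and each of their lengths has fewer than ten prime factors exceeding $n^{0.1}$. So it suffices to apply Lemma~\ref{lem:short} to forty disjoint intervals $(u,v]$.

Now assume (a), (b), (c) and the conclusion of Lemma~\ref{lem:wide}, and take $p$ as in (c). If the length of a face is divisible by $p$, then it lies in $[n^{0.1},n/5]$. The face is therefore wide, and by (b) its length is at most $n^{0.4}$. By (a), the cycles of $\pi'\pi$ with length divisible by $p$ contain at most $n^{0.45}$ points. There is at least one such cycle, so $p$ divides the order $r$ of $\pi'\pi$. The element $(\pi'\pi)^{r/p}$ is nontrivial and fixes every point outside these cycles.
\end{proof}

By Theorems~\ref{thm:min-degree} and~\ref{thm:power}, the probability that $G$ is primitive and does not contain $A_n$ is $o(1)$. Together with Theorem~\ref{thm:imprimitive}, this gives
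\[
  \P(G\geq A_n)=\P(G\text{ is transitive})-o(1).
\]
The ``if'' implications of Theorem~\ref{thm:main} now follow from Theorem~\ref{thm:transitive}, and the proof is complete.

\begin{remark}
A reader content to use the classification can skip the study of faces. Babai~\cite{babai89} deduced from the classification that a uniformly random pair generates a primitive group not containing $A_n$ with probability at most $n^{\sqrt n}/n!$. Since $|\calC||\calC'|\geq n!^2/n^{c+c'}$, the corresponding probability for $(\pi,\pi')$ is at most $n^{c+c'+\sqrt n}/n!$, which is $o(1)$ by~\eqref{eq:delta}. This is the bound used in~\cite{EG1}.
\end{remark}

\end{document}
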